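\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{Thm}[defn]{Theorem}
\newtheorem{Prop}[defn]{Proposition}
\newtheorem{Lem}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[defn]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aug}{\mathit{Aug}}
\newcommand{\Rep}{\mathit{Rep}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Mat}{Mat}

\title{Bilinearised Legendrian contact homology and\\ the classification of augmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgeois and Chantraine attached to a Legendrian submanifold a non-unital $\A_\infty$-category of augmentations, invariant up to pseudo-equivalence, and showed that equivalent augmentations have the same bilinearised Legendrian contact homologies. In this paper we prove a converse for horizontally displaceable Legendrian links of any dimension, over a field of characteristic $2$. Two augmentations are equivalent if and only if they have the same bilinearised homology with every graded triangular representation of rank two. Rank one does not suffice. It follows that the augmentation category has a canonical reduced model, whose isomorphism class is a Legendrian invariant. We also show that bilinearised homology classifies representations of any rank up to homotopy. Finally, we show that equivalence is strictly weaker than homotopy, and we answer a question of Bourgeois and Chantraine in the negative.
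\end{abstract}

\section{Introduction}

Let $\Lambda$ be a closed Legendrian submanifold of a jet space, with Chekanov algebra $\A(\Lambda)$. In \cite{BC}, Bourgeois and Chantraine associate to two augmentations a finite dimensional graded vector space $LCH^{\e_0,\e_1}(\Lambda)$, the bilinearised Legendrian contact homology. The dual complexes are the morphism spaces of a non-unital $\A_\infty$-category $\Aug(\Lambda)$. Their main results are that $\Aug(\Lambda)$ is a Legendrian invariant up to pseudo-equivalence \cite[Theorem 1.2]{BC}, and that equivalent augmentations $\e_1,\e_2$ satisfy $LCH^{\e_1,\e}\simeq LCH^{\e_2,\e}$ for all $\e$ \cite[Theorem 1.4]{BC}.

Bourgeois and Galant \cite{BG} deduced from the duality exact sequence that, for \textit{connected} $\Lambda$, these groups determine an augmentation over $\Z_2$ up to DGA homotopy. For disconnected $\Lambda$, Strako\v{s} \cite{St} gave a criterion for DGA homotopy which involves a map of the duality sequence, and not only the groups. Homotopy combined with rescaling of the components is isomorphism in the unital augmentation category \cite{NRSSZ,GL}. For links the direct converse of \cite[Theorem 1.4]{BC} turns out to be false, both for equivalence and for homotopy. In this paper we show that it becomes true when the auxiliary augmentation $\e$ is allowed to have rank two.

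More precisely, let $\K$ be a field of characteristic $2$. Let $P$ be an exact symplectic manifold of dimension $2n$, with finite geometry at infinity and a trivialisation of the square of its canonical bundle, for instance $P=T^*M$. Let $\Lambda\subset P\times\R$ be a closed, chord generic Legendrian submanifold with any number of components. Unless stated otherwise, it carries a $\Z$-valued Maslov potential. It is \textit{horizontally displaceable} if its projection to $P$ can be displaced by a Hamiltonian isotopy. This always holds in $\R^{2n+1}$.

A \textit{representation} $\rho$ of $\A(\Lambda)$ consists of a finite dimensional graded vector space for each component, and of a linear map of degree $|a|$ for each Reeb chord $a$, such that $\rho\circ\partial=0$. Some of the spaces may vanish. The \textit{rank} of $\rho$ is the largest of their dimensions, and $\rho$ is \textit{pure} if they all lie in degree $0$. We call $\rho$ \textit{elementary} if it has the form
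$$\rho=\begin{pmatrix}\e'&\eta\\0&\e\end{pmatrix},$$
where $\e,\e'$ are augmentations and $\eta$ is supported on the chords of a single, arbitrary, degree. Bilinearised homology extends to representations as in \cite{DG,CDGG}. The definitions of \cite{BC} are recalled in Section \ref{sec:equiv}. Our first result is the following.

\begin{Thm}\label{thm:A}
Let $\Lambda$ be horizontally displaceable. For augmentations $\e_1$ and $\e_2$ of $\A(\Lambda)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\e_1$ and $\e_2$ are equivalent in the sense of \cite{BC}.
\item[(ii)] $\e_1$ and $\e_2$ are pseudo-isomorphic in $\Aug(\Lambda)$.
\item[(iii)] For every elementary representation $\rho$, the graded vector spaces $LCH^{\e_1,\rho}(\Lambda)$ and $LCH^{\e_2,\rho}(\Lambda)$ are isomorphic.
\end{enumerate}
\end{Thm}

In (iii) one cannot replace elementary representations by augmentations, nor even by pure matrix representations of all sizes.

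Without units, pseudo-equivalence is a weak notion. Two pseudo-isomorphic objects may have different endomorphism rings, so that a skeleton depends on the objects one chooses. The proof of Theorem \ref{thm:A} rules this out and sharpens the invariance theorem. Let $\Aug^{red}(\Lambda)$ be a minimal model of a full subcategory of $\Aug(\Lambda)$ with one object in each equivalence class.

\begin{Thm}\label{thm:red}
Let $\Lambda$ and $\Lambda'$ be horizontally displaceable. Up to $\A_\infty$-isomorphism, $\Aug^{red}(\Lambda)$ is independent of all choices. There is a pseudo-equivalence $\Aug(\Lambda)\to\Aug(\Lambda')$ if and only if $\Aug^{red}(\Lambda)$ and $\Aug^{red}(\Lambda')$ are isomorphic. This is the case if $\Lambda$ and $\Lambda'$ are Legendrian isotopic, compatibly with their Maslov potentials.
\end{Thm}

We call two pure representations \textit{homotopic} if they are DGA homotopic after a change of basis on each component. The Hopf link has equivalent augmentations which are not homotopic. Bilinearised homology detects this finer relation too, in every rank, provided that representations of sublinks are used.

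\begin{Thm}\label{thm:B}
Let $\rho_1$ and $\rho_2$ be pure representations of $\A(\Lambda)$ of rank at most $d$.
\begin{enumerate}
\item[(a)] If $\Lambda$ is horizontally displaceable, they are homotopic if and only if $LCH^{\rho_1,\rho}(\Lambda)\simeq LCH^{\rho_2,\rho}(\Lambda)$ for every representation $\rho$ of rank at most $2d$.
\item[(b)] For arbitrary $\Lambda$, let $\Lambda^+$ be a small perturbed push-off in the Reeb direction. Then $\rho_1$ and $\rho_2$ are homotopic if and only if $LCH^{\rho,\rho_1}(\Lambda\cup\Lambda^+)\simeq LCH^{\rho,\rho_2}(\Lambda\cup\Lambda^+)$ for every representation $\rho$ of rank at most $2d$ carried by $\Lambda^+$.
\end{enumerate}
\end{Thm}

For links in $\R^3$ more is true. Let $\A^t(\Lambda)$ be the Chekanov algebra with a non-commuting invertible generator $t_i$ for a base point on each component. With this algebra one can dispense with sublinks and graded representations. Alternatively, one can dispense with the condition on the Maslov class and with the grading of the homology.

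\begin{Thm}\label{thm:C}
Let $\Lambda\subset\R^3$ be a Legendrian link.
\begin{enumerate}
\item[(a)] Suppose that the Maslov potential is $\Z$-valued. Two pure representations $\rho_1,\rho_2:\A^t(\Lambda)\to\Mat_d(\K)$ are homotopic if and only if $LCH^{\rho_1,\rho}\simeq LCH^{\rho_2,\rho}$ for every pure $\rho:\A^t(\Lambda)\to\Mat_{2d}(\K)$.
\item[(b)] Suppose that the Maslov potential is $\Z/m$-valued, with $m\geq0$ arbitrary. Two pure representations $\rho_1,\rho_2$ of $\A^t(\Lambda)$ of rank at most $d$ are homotopic if and only if $LCH^{\rho_1,\rho}$ and $LCH^{\rho_2,\rho}$ have the same total dimension for every $\Z/m$-graded representation $\rho$ of rank at most $2d$.
\end{enumerate}
\end{Thm}

The principle that dimensions of morphism spaces determine an object is due to Auslander \cite{Au} and Bongartz \cite{Bo}; see \cite{JSZ,Kr} for triangulated categories. Theorems \ref{thm:B} and \ref{thm:C}(b) combine a variant of it with the duality of Ekholm, Etnyre and Sabloff \cite{EESa}, which we use at the level of bimodules as in \cite{DG,Le}. Theorem \ref{thm:A} needs more, because $\Aug(\Lambda)$ has no identity morphism to which this principle could be applied. We show that two augmentations satisfying (iii) differ only by direct summands of a special kind, which we call inert. We then remove these summands from all the $\A_\infty$-operations by integrating a derivation which counts holomorphic disks with a flow line attached.

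Section \ref{sec:alg} contains the algebraic arguments. In Section \ref{sec:geom} we verify their hypotheses for the Chekanov algebra and deduce the theorems above. Section \ref{sec:persp} lists what remains open. The examples of Section \ref{sec:ex} show that rank two and displaceability are needed. They also settle the question of \cite[Section 2.4]{BC} whether equivalent augmentations differ by an automorphism $e^{K\partial+\partial K}$.

\section{Algebraic setup}\label{sec:alg}

\subsection{Representations of a semi-free DGA}\label{sec:rep}

\paragraph{Bilinearised complexes.}
Let $R=\K e_1\oplus\dots\oplus\K e_r$, where the $e_i$ are orthogonal idempotents. Tensor products are taken over $R$, and derivations vanish on $R$. Let $(\A,\partial)$ be a $\Z$-graded DGA, freely generated over $R$ by a finite ordered set of elements $a=e_iae_j$, such that $\partial a$ involves only earlier generators.

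A representation is a finite dimensional left DG module $X$ with zero differential. An augmentation is a pure representation with $e_iX=\K$ for all $i$. Replacing each $e_i$ by $1$ gives the free $\K$-algebra used in \cite{BC}, which has the same augmentations and the same augmentation category. We denote by $D(\A)$ the derived category of DG modules.

A DG bimodule $\mathcal B$ will be called \textit{semi-free} if it is free on a finite ordered set of generators $x=e_ixe_j$, each $\partial x$ involving only earlier ones. For DG modules $X,Y$ we then set
$$\langle\mathcal B\rangle(X,Y)=\Hom_{\A\text{-}\A}\big(\mathcal B,\Hom_\K(X,Y)\big),$$
where a map lowering degrees by $k$ has cohomological degree $k$. Its cohomology is a functor on $D(\A)$ in each variable and takes triangles to long exact sequences. It is finite dimensional when $X$ and $Y$ are representations.

The kernel $\Omega$ of the multiplication $\A\otimes\A\to\A$ is semi-free on the elements $\hat a=a\otimes1+1\otimes a$, and
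\begin{equation}\label{eq:omega}
\partial\hat a=\sum_{wbw'\in\partial a}w\,\hat b\,w'.
\end{equation}
The sum runs over all ways to single out a letter $b$ in a monomial of $\partial a$. Bimodule maps out of $\Omega$ are the same as derivations of $\A$. We put
$$C(X,Y)=\langle\Omega\rangle(X,Y),\qquad L^k(X,Y)=H^kC(X,Y),\qquad LCH_k^{Y,X}=L^k(X,Y)^*.$$
Thus in $LCH^{Y,X}$ the letters to the left of $b$ act on $Y$ and those to the right act on $X$. For augmentations this is the bilinearised homology of \cite{BC}.

\paragraph{Homotopy.}
The cone of $\Omega\hookrightarrow\A\otimes\A$ is a semi-free resolution of $\A$. It therefore computes $\Ext^k(X,Y)=\Hom_{D(\A)}(X,Y[k])$, and there is a natural map $L^k\to\Ext^{k+1}$. If $X$ is a representation and $(Y,d)$ is a DG module, a cocycle of degree $0$ is a pair $(f,K)$. Here $f:X\to Y$ is an $R$-linear chain map, $K:\A\to\Hom_\K(X,Y)$ is a derivation raising degrees by $1$, and
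\begin{equation}\label{eq:htpy}
af+fa=K(\partial a)+dK(a)\qquad\text{for all }a\in\A.
\end{equation}
The corresponding morphism of $D(\A)$ induces $H(f)$ in homology. Hence two representations are isomorphic in $D(\A)$ exactly when \eqref{eq:htpy} has a solution with $f$ invertible. This is the precise meaning of \textit{homotopic}.

A cocycle $\eta\in C^k(X,Y)$, used as an off-diagonal entry, defines a representation $X_\eta$ and an exact sequence
\begin{equation}\label{eq:ext}
0\to Y\to X_\eta\to X[-k]\to0.
\end{equation}
Its connecting morphism is the image of $[\eta]$ in $\Ext^{k+1}(X,Y)$, because the obvious $R$-linear section $s$ satisfies $as+sa=\eta(a)$. Up to a shift, the elementary representations are the $X_\eta$ for which $X$ and $Y$ are augmentations.

The next lemma is the usual homotopy transfer.

\begin{Lem}\label{lem:transfer}
A DG module $(Y,d)$ with finite dimensional homology is isomorphic in $D(\A)$ to a representation on $H(Y)$.
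\end{Lem}

\begin{proof}
Let $f:H(Y)\to Y$ be an $R$-linear choice of cycles. We define the action on $H(Y)$ and a solution $K$ of \eqref{eq:htpy} one generator at a time. This suffices, since both sides of \eqref{eq:htpy} are derivations. Suppose that this is done for the generators preceding $a$, and put $g=af+K(\partial a)$. Equation \eqref{eq:htpy} for $\partial a$ gives $dg=f\circ(\partial a)$. Since $f$ is injective in homology, $\partial a$ acts by zero on $H(Y)$, and $dg=0$. So $g=f\alpha+d\kappa$ for some maps $\alpha$ and $\kappa$. Let $a$ act by $\alpha$ and set $K(a)=\kappa$.
\end{proof}

Idempotents split in $D(\A)$ \cite{BN}, and by Lemma \ref{lem:transfer} a summand of a pure representation is isomorphic to a pure representation. As the spaces $\Ext^0$ are finite dimensional, pure representations form a Krull--Schmidt category. From now on, summands and isomorphisms of representations are understood in $D(\A)$. Any two pure representations can be written
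\begin{equation}\label{eq:KS}
M_1\simeq T\oplus U_1,\qquad M_2\simeq T\oplus U_2,
\end{equation}
where $U_1$ and $U_2$ have no indecomposable summand in common.

\begin{Lem}\label{lem:socle}
Let $U_1,U_2$ be as above. Let $G$ be a contravariant additive functor from $D(\A)$ to vector spaces, with $G(U_1\oplus U_2)\neq0$. Then, for some ordering $\{i,j\}=\{1,2\}$, there is a non-zero $\xi\in G(U_i)$ such that $g^*\xi=0$ for all $g\in\Ext^0(U_j,U_i)$.
\end{Lem}

\begin{proof}
Otherwise a non-zero element could be pulled back and forth between $U_1$ and $U_2$ indefinitely without vanishing. But all morphisms between $U_1$ and $U_2$ lie in the radical of the finite dimensional endomorphism algebra of $U_1\oplus U_2$, and this radical is nilpotent.
\end{proof}

We will combine this lemma with the following fact.
\begin{itemize}
\item[$(*)$] In a bounded exact sequence of finite dimensional vector spaces, the dimensions of the terms determine the ranks of the maps.
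\end{itemize}

\subsection{Duality}\label{sec:dual}

\begin{defn}\label{def:boundary}
A \textit{boundary} for $\A$ consists of:
\begin{itemize}
\item a finite dimensional, non-negatively graded $R$-bimodule $W=\bigoplus_ie_iWe_i$, with $W_0=R$ and zero differential;
\item a map of DG bimodules $\theta:\Omega\to\A\otimes W\otimes\A$, whose component along $W_0$ is the inclusion of $\Omega$ in $\A\otimes\A$.
\end{itemize}
We write $H_+^k(X,Y)=H^k\langle\Cone\theta\rangle(X,Y)$. The boundary \textit{satisfies duality} if, for some $n$, for all $k$ and for all representations $X,Y$,
\begin{equation}\label{eq:dual}
\dim H_+^k(X,Y)=\dim L^{n-k}(Y,X)=\dim LCH^{X,Y}_{n-k}.
\end{equation}
\end{defn}

Fix a boundary. For representations $X,Y$ put $B(X,Y)=\Hom_{R\text{-}R}(W,\Hom_\K(X,Y))$. The cone gives an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H_+^k(X,Y)\to B^k(X,Y)\xrightarrow{\theta^*}L^k(X,Y)\xrightarrow{\iota}H_+^{k+1}(X,Y)\to\cdots
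\end{equation}
The projection $W\to W_0$ induces a natural transformation $\Ext^k\to H_+^k$, through which $\iota$ factors. At chain level this transformation is injective, and for pure $X,Y$ its cokernel lies in degrees $\geq1$. Therefore
\begin{equation}\label{eq:zero}
\Ext^0(X,Y)=H^0_+(X,Y)\qquad\text{for pure }X,Y.
\end{equation}

\paragraph{Detecting homotopy.}

\begin{Prop}\label{prop:htpy}
Let $M_1,M_2$ be pure representations of rank at most $d$. If $H_+(M_1,X)\simeq H_+(M_2,X)$ for all representations $X$ of rank at most $2d$, then $M_1\simeq M_2$.
\end{Prop}

\begin{proof}
Decompose as in \eqref{eq:KS}. Cancelling $T$, we get $H_+(U_1,X)\simeq H_+(U_2,X)$ for the same $X$. Suppose that $U_1\ne0$. Lemma \ref{lem:socle} with $G=\Ext^0(\cdot,U_1)$ gives a non-zero $\xi:U_i\to U_1$ such that $\xi g=0$ for all $g:U_j\to U_i$. By Lemma \ref{lem:transfer}, the three terms of the triangle $U_i\to U_1\to\Cone\xi$ are isomorphic to representations of rank at most $2d$. By $(*)$ the map
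$$\xi_*:H^0_+(Y,U_i)\to H^0_+(Y,U_1)$$
has the same rank for $Y=U_1$ and for $Y=U_2$. By \eqref{eq:zero} it is composition with $\xi$, which is non-zero for $Y=U_i$ and zero for $Y=U_j$. This contradiction shows that $U_1=0$. Likewise $U_2=0$.
\end{proof}

\paragraph{Inert summands.}
For the rest of Section \ref{sec:alg} we assume that the boundary satisfies duality. Let $I(X,Y)\subset H_+(X,Y)$ be the image of $\iota$; it is a functor of both variables. Taking total dimensions in \eqref{eq:les} and using \eqref{eq:dual} gives
\begin{equation}\label{eq:I}
2\dim I(X,Y)=\dim L(X,Y)+\dim L(Y,X)-\dim B(X,Y).
\end{equation}
The right hand side is symmetric in $X$ and $Y$.

\begin{defn}
A pure representation $U$ is \textit{inert} if $I(U,\e)=0$ for every augmentation $\e$. The \textit{core} $T_\e$ of an augmentation $\e$ is the sum of its indecomposable summands which are not inert.
\end{defn}

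Thus $\e\simeq T_\e\oplus U_\e$ with $U_\e$ inert. Suppose that $U$ is inert and that $X$ is a summand of an augmentation. Then $I(U,X)=0$, and so $I(X,U)=0$ by \eqref{eq:I}. In other words,
\begin{equation}\label{eq:onto}
\theta^*:B(U,X)\to L(U,X)\quad\text{and}\quad\theta^*:B(X,U)\to L(X,U)\quad\text{are onto.}
\end{equation}

\begin{Prop}\label{prop:core}
Suppose that two augmentations $\e_1,\e_2$ satisfy condition (iii) of Theorem \ref{thm:A}. Then they satisfy
\begin{enumerate}
\item[(iv)] $T_{\e_1}\simeq T_{\e_2}$, and for every augmentation $\e$ we have $L(\e,\e_1)\simeq L(\e,\e_2)$ and $L(\e_1,\e)\simeq L(\e_2,\e)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Taking $\rho=\e\oplus\e$ in (iii) gives $L(\e,\e_1)\simeq L(\e,\e_2)$. Write $\e_i\simeq T\oplus U_i$ as in \eqref{eq:KS}. By \eqref{eq:dual},
\begin{equation}\label{eq:same}
H_+(U_1,X)\simeq H_+(U_2,X)\qquad\text{if $X$ is elementary or an augmentation.}
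\end{equation}

We claim that $U_1$ and $U_2$ are inert. If not, $G=I^{k+1}(\cdot,\e)$ is non-zero on $U_1\oplus U_2$ for some $k$ and $\e$. Let $\xi\in I^{k+1}(U_i,\e)$ be given by Lemma \ref{lem:socle}, and let $p:\e_i\to U_i$ be the projection. Then $p^*\xi=\iota[\eta]$ for a cocycle $\eta\in C^k(\e_i,\e)$, and $X_\eta$ is elementary. For a pure $Y$, apply $H_+(Y,\cdot)$ to \eqref{eq:ext}. By \eqref{eq:zero} and the naturality of $\Ext\to H_+$, one of the connecting maps is
$$\Ext^0(Y,\e_i)\to H_+^{k+1}(Y,\e),\qquad g\mapsto g^*\iota[\eta]=(pg)^*\xi.$$
It vanishes for $Y=U_j$, whereas for $Y=U_i$ it sends the inclusion to $\xi\neq0$. This contradicts \eqref{eq:same} and $(*)$, and proves the claim.

Hence the two cores are isomorphic. Moreover, \eqref{eq:les} breaks into exact sequences
$$0\to H_+^k(U_i,\e)\to B^k(U_i,\e)\to L^k(U_i,\e)\to0.$$
The dimension of the first term is independent of $i$ by \eqref{eq:same}. So is that of the second, since $\dim e_lU_i=1-\dim e_lT$ for all $l$. Thus $L(U_1,\e)\simeq L(U_2,\e)$, and it remains to add $L(T,\e)$ to both sides.
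\end{proof}

\subsection{The augmentation category}

\paragraph{Families of representations.}
A family $(X_\alpha)$ of pure representations defines a non-unital $\A_\infty$-category $\Rep_\A(X_\alpha)$ \cite{BC,CDGG}. Its objects are the indices $\alpha$. Its morphism spaces are the $C(X_\alpha,X_\beta)$, with degrees raised by $1$. For $D_l\in C(X_{\alpha_{l-1}},X_{\alpha_l})$ one has
\begin{equation}\label{eq:mu}
\mu^d(D_d,\dots,D_1)(a)=\sum_{w_db_d\cdots w_1b_1w_0\in\partial a}w_d\,D_d(b_d)\cdots w_1\,D_1(b_1)\,w_0,
\end{equation}
where the $b_l$ are letters and the word $w_l$ acts on $X_{\alpha_l}$. The family of all augmentations gives $\Aug(\A)$. A DGA map $\phi:\A\to\A'$ induces an $\A_\infty$-functor $\Rep_{\A'}(X_\alpha)\to\Rep_\A(\phi^*X_\alpha)$. Its components are given by \eqref{eq:mu} with $\phi(a)$ in place of $\partial a$.

A \textit{quasi-isomorphism} is a cohomologically full and faithful $\A_\infty$-functor which is bijective on objects. Over a field, quasi-isomorphisms of non-unital $\A_\infty$-categories, and of modules over them, are invertible up to homotopy \cite[Corollary 1.14 and Lemma 1.16]{Se}.

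\begin{Lem}\label{lem:cyl}
If $X'_\alpha\simeq X''_\alpha$ for all $\alpha$, then $\Rep_\A(X'_\alpha)$ and $\Rep_\A(X''_\alpha)$ are related by a quasi-isomorphism which is the identity on objects.
\end{Lem}

\begin{proof}
We use the cylinder $\mathcal Z$ of Baues and Lemaire \cite{BL}. It is generated by two copies $a',a''$ of each generator $a$, and by elements $\bar a$ of degree $|a|+1$ with
$$\partial\bar a=a'+a''+S(\partial a).$$
Here $S(a)=\bar a$ and $S(xy)=S(x)y''+x'S(y)$.

After a change of basis, the homotopy from $X''_\alpha$ to $X'_\alpha$ has the form $(\mathrm{id},K_\alpha)$. Letting $\bar a$ act by $K_\alpha(a)$ defines a representation $X_\alpha$ of $\mathcal Z$ which restricts to $X'_\alpha$ and $X''_\alpha$. The two inclusions $\A\to\mathcal Z$ induce strict functors from $\Rep_{\mathcal Z}(X_\alpha)$ to the two categories, surjective on morphisms. The kernel of the first consists of the derivations vanishing on all $a'$. For such a $D$, the value $\mu^1(D)(\bar a)$ equals $D(a'')$ up to terms involving earlier generators. Filtering by the order of the generators, we see that this kernel is acyclic. The same holds for the second functor.
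\end{proof}

\paragraph{Splitting off the inert summands.}
The next proof treats $\theta$ as an infinitesimal automorphism of a free product. This view of double derivations can be found in \cite{GS}. We integrate $\theta$ by an ordered exponential, which has no denominators.

\begin{Prop}\label{prop:split}
Choose a pure representation $T_\e$ in the isomorphism class of each core. There are graded vector spaces $Z(\e,\e')$ and a quasi-isomorphism $\mathcal C\to\Aug(\A)$, equal to the identity on objects, where
$$\hom_{\mathcal C}(\e,\e')=C(T_\e,T_{\e'})\oplus Z(\e,\e').$$
The operations of $\mathcal C$ are those of $\Rep_\A(T_\e)$ on the first summands, and they vanish as soon as one input lies in some $Z(\e,\e')$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:cyl} we may replace each $\e$ by the actual direct sum $X_\e=T_\e\oplus U_\e$. Let $\A'$ be obtained by freely adjoining to $\A$ a basis of $W$, including $W_0$, as new closed generators. Thus
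$$\A'=\bigoplus_{k\geq0}\A'_k,\qquad \A'_k=\A\otimes(W\otimes\A)^{\otimes k}.$$
Regard $\theta$ as a derivation $\A\to\A'_1$, and let $\Theta:\A'_k\to\A'_{k+1}$ apply $\theta$ to the last factor $\A$. This map has degree $0$ and commutes with $\partial$. For $x\in\A'$ and $y\in\A'_j$ we have
$$\Theta(xy)=\Theta(x)y+x\Theta(y)\quad\text{if }j=0,\qquad\Theta(xy)=x\Theta(y)\quad\text{if }j\geq1.$$
By induction, $\Theta^k(xy)=\sum_{i+j=k}\Theta^i(x)\Theta^j(y)$ for $x,y\in\A$. Hence
$$\phi=\sum_{k\geq0}\Theta^k:\A\to\prod_{k\geq0}\A'_k$$
is a DGA map.

Extend $X_\e$ to $\A'$ by letting $W$ act by zero, so that $\phi^*X_\e=X_\e$. Words with more than $d$ letters from $W$ then contribute nothing to an expression of the form \eqref{eq:mu}. So $\phi$ induces, by finite sums, an $\A_\infty$-functor
$$\Phi:\Rep_{\A'}(X_\e)\to\Rep_\A(X_\e).$$
The morphism spaces of its source are $C(X_\e,X_{\e'})\oplus B(X_\e,X_{\e'})$, and
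$$\Phi^1(D,\beta)=D+\beta\circ\theta.$$
The new generators are closed and occur in no differential. Hence the operations of the source vanish when an input lies in $B$, and on $C$ they are those of $\Rep_\A(X_\e)$.

Both $L(X_\e,X_{\e'})$ and $B(X_\e,X_{\e'})$ split into four blocks, which $\theta^*$ respects. By \eqref{eq:onto}, $\theta^*$ is onto on the three blocks involving $U_\e$ or $U_{\e'}$. In the sum of these three blocks of $B$, choose a graded complement $Z(\e,\e')$ to the kernel of $\theta^*$. The spaces $C(T_\e,T_{\e'})\oplus Z(\e,\e')$ are closed under all operations and form a category $\mathcal C$ as in the statement. By construction, $\Phi^1$ restricts to a quasi-isomorphism on each of them.
\end{proof}

\subsection{Equivalence of augmentations and invariance}\label{sec:equiv}

We recall the terminology of \cite[Sections 2.3 and 2.4]{BC}. Two augmentations are \textit{pseudo-isomorphic} if their right Yoneda modules $\mathcal Y^\e=C(\cdot,\e)$ are quasi-isomorphic. A \textit{pseudo-equivalence} is a cohomologically full and faithful functor whose image meets every pseudo-isomorphism class. Finally, $\e_1$ and $\e_2$ are \textit{equivalent} if there is a cohomologically full and faithful endofunctor $F$ of $\Aug(\A)$ with $F(\e_2)=\e_1$, together with quasi-isomorphisms $\mathcal Y^\e\to\mathcal Y^{F(\e)}$ for all $\e$. These quasi-isomorphisms make up what is called there a cohomological adjunction between $F$ and the identity.

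\begin{Thm}\label{thm:alg}
If $\A$ has a boundary satisfying duality, then conditions (i), (ii), (iii) and (iv) are equivalent.
\end{Thm}

\begin{proof}
By definition (i) implies (ii).

Apply $L(\cdot,\e_i)$ to the sequence \eqref{eq:ext} of an elementary representation. By \eqref{eq:mu}, the connecting map is $\mu^2(\cdot,\eta)$. In view of $(*)$, condition (iii) is therefore equivalent to
\begin{enumerate}
\item[(iii$'$)] $L(\e,\e_1)\simeq L(\e,\e_2)$ for all $\e$, and for every homogeneous $[\eta]\in L(\e,\e')$ the maps $\mu^2(\cdot,\eta):L(\e',\e_i)\to L(\e,\e_i)$, $i=1,2$, have the same rank in each degree.
\end{enumerate}
A quasi-isomorphism of Yoneda modules intertwines these maps, so (ii) implies (iii). By Proposition \ref{prop:core}, (iii) implies (iv).

It remains to see that (iv) implies (i). Condition (iv) defines an equivalence relation $\equiv$ on augmentations. In Proposition \ref{prop:split}, choose $T_\e$ to depend only on the class of $\e$. The graded dimension of $Z(\e,\e')$ is that of $L(\e,\e')$ minus that of $L(T_\e,T_{\e'})$, so it depends only on the classes of $\e$ and $\e'$. Since the spaces $Z$ take part in no operation, we may identify those which correspond to the same pair of classes. Then $\mathcal C$ is the pull-back of an $\A_\infty$-category $\overline{\mathcal C}$ whose objects are the classes.

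Suppose that $\e_1\equiv\e_2$. The map sending $\e_2$ to $\e_1$ and fixing all other objects extends, by the identity on morphism spaces, to a strict endofunctor $F_0$ of $\mathcal C$. Moreover, $\e$ and $F_0(\e)$ have the same Yoneda module over $\mathcal C$. Let $\Phi:\mathcal C\to\Aug(\A)$ and $\Psi:\Aug(\A)\to\mathcal C$ be quasi-isomorphisms equal to the identity on objects, and put $F=\Phi F_0\Psi$. The components of $\Psi$ define quasi-isomorphisms of modules
$$\mathcal Y^\e\to\Psi^*\mathcal Y_{\mathcal C}^\e=\Psi^*\mathcal Y_{\mathcal C}^{F(\e)}\leftarrow\mathcal Y^{F(\e)}.$$
Inverting the second one gives (i).
\end{proof}

\begin{Rem}
If $\e_1$ has no non-zero inert summand, then by (iv) every augmentation equivalent to $\e_1$ is homotopic to it. By \eqref{eq:I}, this applies when $\e_1$ is indecomposable and $\dim LCH^{\e_1,\e_1}>\frac12\dim W$.
\end{Rem}

\paragraph{The reduced category.}

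\begin{Thm}\label{thm:algred}
Let $\A$ and $\A'$ have boundaries satisfying duality. Then $\Aug^{red}(\A)$ is well defined up to isomorphism. It is isomorphic to $\Aug^{red}(\A')$ if and only if there is a pseudo-equivalence $\Aug(\A)\to\Aug(\A')$. This holds if $\A$ and $\A'$ are stable tame isomorphic over $R$.
\end{Thm}

\begin{proof}
The composite $\Aug(\A)\to\mathcal C\to\overline{\mathcal C}$ restricts to a quasi-isomorphism on any full subcategory of representatives of the classes. Quasi-isomorphic minimal $\A_\infty$-categories are isomorphic, which proves the first claim. If the reduced categories are isomorphic, then
$$\Aug(\A)\to\overline{\mathcal C}\to\Aug^{red}(\A')\to\Aug(\A')$$
is a pseudo-equivalence.

Conversely, let $F$ be a pseudo-equivalence. Its image meets every class. The cohomology category of $\Aug(\A')$ is pulled back from that of $\overline{\mathcal C'}$, so condition (iii$'$) for $F(\e_1)$ and $F(\e_2)$ need only be tested on objects in the image of $F$. Since $F$ is cohomologically full and faithful, this is condition (iii$'$) for $\e_1$ and $\e_2$. Thus $F$ induces a bijection on classes, and it restricts to a quasi-isomorphism between subcategories of representatives.

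Finally, consider a DGA isomorphism, or the inclusion or the projection of a stabilisation. The induced functor is cohomologically full and faithful, preserves homotopy, and meets every homotopy class. These properties pass to compositions. Homotopic augmentations of $\A'$ satisfy (iii), hence (ii). So a stable tame isomorphism induces a pseudo-equivalence.
\end{proof}

\section{Geometric interpretation}\label{sec:geom}

\subsection{The two-copy link}\label{sec:2copy}

Let $\Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_r$. We regard $\A=\A(\Lambda)$ as an algebra over $R$, a chord from $\Lambda_j$ to $\Lambda_i$ satisfying $a=e_iae_j$. Ordering the chords by length puts us in the setting of Section \ref{sec:rep}. Legendrian isotopies induce stable tame isomorphisms \cite{EES}.

\paragraph{The mixed bimodule.}
Choose a small Morse function on $\Lambda$ with a single local minimum $m_i$ on each $\Lambda_i$. Let $\widetilde\Lambda$ be the perturbation of $\Lambda$ by its $1$-jet, translated far up in the Reeb direction. The algebras of $\Lambda$ and $\widetilde\Lambda$ are both identified with $\A$. The composable words with exactly one chord from $\Lambda$ to $\widetilde\Lambda$ span a semi-free DG bimodule $\mathcal M$. It has two generators $q_a,p_a$ for each chord $a$ of $\Lambda$, and one generator $c_x$ for each critical point $x$, with
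$$|q_a|=|a|,\qquad|c_x|=\mathrm{ind}(x)-1,\qquad|p_a|=n-2-|a|.$$
Let $\mathcal P$ be the sub-bimodule generated by the $p_a$. We use three known facts, valid for suitable auxiliary choices.

\begin{enumerate}
\item By the description of rigid disks in \cite[Theorem 3.6]{EESa},
\begin{align*}
\partial q_a&=\sum_{wbw'\in\partial a}w\,q_b\,w'+\tilde\theta(\hat a)\pmod{\mathcal P},\\
\partial c_x&=c_{\partial x}\pmod{\mathcal P},\\
\partial p_b&=\sum_a\ \sum_{wbw'\in\partial a}w'\,p_a\,w.
\end{align*}
Here $\partial x$ is the Morse differential, and $\tilde\theta(\hat a)$ is a sum of terms $wc_xw'$ counting disks with a flow line attached.
\item In the terms of $\tilde\theta(\hat a)$ which involve a minimum, the disk is constant. For $a=e_iae_j$ these terms are $c_{m_i}a+ac_{m_j}$. See \cite[Lemma 2.11]{Li}, \cite[Section 2]{GL} and \cite[proof of Proposition 3.2]{BG}.
\item If $\Lambda$ is horizontally displaceable, then $\mathcal M$ is acyclic, because a Legendrian isotopy of $\widetilde\Lambda$ removes all mixed chords. See \cite{EESa} and \cite[Section 2]{DG}.
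\end{enumerate}

\begin{Prop}\label{prop:geom}
The algebra $\A(\Lambda)$ has a boundary with $W=H_*(\Lambda;\K)$ and $\Cone\theta\simeq(\mathcal M/\mathcal P)[1]$. It satisfies duality if $\Lambda$ is horizontally displaceable.
\end{Prop}

\begin{proof}
Let $C_*$ be the Morse complex. By the first fact and \eqref{eq:omega}, $(\mathcal M/\mathcal P)[1]$ is the cone of a map of DG bimodules $\tilde\theta:\Omega\to\A\otimes C_*\otimes\A$. Choose an $R$-linear homotopy equivalence $C_*\to W$ inducing the identity in homology. It identifies $C_0$ with $W_0=R$. Composing $\tilde\theta$ with it gives $\theta$, which is a boundary by the second fact.

If $\mathcal M$ is acyclic, then $\Cone\theta$ is homotopy equivalent to $\mathcal P[2]$, in which $p_a$ has degree $n-|a|$. For representations $X$ and $Y$, the formula
$$(\varphi,D)\mapsto\sum_a\mathrm{tr}\big(\varphi(p_a)\,D(a)\big)$$
is a perfect pairing between $\langle\mathcal P[2]\rangle^k(X,Y)$ and $C^{n-k}(Y,X)$. The two differentials are adjoint for this pairing, by the formula for $\partial p_b$ and the identity
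$$\mathrm{tr}\big(w'\varphi(p_a)w\,D(b)\big)=\mathrm{tr}\big(\varphi(p_a)\,wD(b)w'\big).$$
This proves \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}, \ref{thm:red} and \ref{thm:B}]
The first two are now Theorems \ref{thm:alg} and \ref{thm:algred}. Since $H_+$ is a functor on $D(\A)$, Theorem \ref{thm:B}(a) follows from Proposition \ref{prop:htpy} and \eqref{eq:dual}.

For (b), let $\Lambda^+$ be obtained by lowering $\widetilde\Lambda$ until it lies just above $\Lambda$. The projection to $P$ does not change, so neither do the holomorphic disks. The chords from $\Lambda$ to $\Lambda^+$ are the $q_a$ and the $c_x$. Hence, for $X$ carried by $\Lambda$ and $Y$ carried by $\Lambda^+$, the bilinearised complex of $\Lambda\cup\Lambda^+$ is $\langle\mathcal M/\mathcal P\rangle(X,Y)$. So $LCH_k^{Y,X}(\Lambda\cup\Lambda^+)$ is dual to $H_+^{k+1}(X,Y)$. We conclude by Proposition \ref{prop:htpy}, which does not use duality.
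\end{proof}

\subsection{Legendrian links in $\R^3$}

Now let $\A=\A^t(\Lambda)$, with $t_i=e_it_ie_i$ closed and of degree $0$. The bimodule $\Omega$ acquires generators $\hat t_i$, and the groups $\Ext$ are computed with all derivations of $\A$. The bilinearised complex $C(X,Y)$ consists of the derivations vanishing on the $t_i$, so it is still generated by Reeb chords.

The statements of Section \ref{sec:rep} about $\Ext$ hold with the same proofs, also for $\Z/m$-gradings. In Lemma \ref{lem:transfer} one starts the induction with the $t_i$, which act invertibly in homology. A homotopy between pure representations satisfies $K(t_i)=0$ for degree reasons, except when $m=1$, where we do not impose this condition.

Place the two critical points on each component next to the base point. The disks of the two-copy are then described in \cite[Proposition 4.14 and Section 5.1]{NRSSZ}. The formulas given there identify $(\mathcal M/\mathcal P)[1]$ with the cone of $\Omega\hookrightarrow\A\otimes\A$, the maximum on $\Lambda_i$ corresponding to $t_i^{-1}\hat t_i$. The formula for $\partial p_b$ is unchanged, with $w,w'$ now containing letters $t_i^{\pm1}$. The proof of Proposition \ref{prop:geom} thus gives
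\begin{equation}\label{eq:dual3}
\dim\Ext^k(X,Y)=\dim L^{1-k}(Y,X)=\dim LCH^{X,Y}_{1-k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
In both parts the condition is necessary by \eqref{eq:dual3}. For the converse, write $M_1,M_2$ for the two representations and decompose them as in \eqref{eq:KS}.

(a) By hypothesis, $\Ext(U_1,X)\simeq\Ext(U_2,X)$ for every pure $X$ of dimension $2d$ on each component. Taking $X=M_l\oplus M_l$ shows that this also holds for $X=M_l$.

A class in $\Ext^1(M_i,M_l)$ is represented by a derivation of degree $0$, possibly non-zero on the $t$ variables. It is therefore the connecting morphism of an extension of $M_i$ by $M_l$ which is pure and of dimension $2d$ on each component. Suppose that $G=\Ext^1(\cdot,M_l)$ is non-zero on $U_1\oplus U_2$. Take $\xi\in G(U_i)$ from Lemma \ref{lem:socle}, and the extension with class $\xi p$, where $p:M_i\to U_i$ is the projection. The connecting map $\Ext^0(Y,M_i)\to\Ext^1(Y,M_l)$ is non-zero for $Y=U_i$ and zero for $Y=U_j$, contradicting $(*)$. Hence
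\begin{equation}\label{eq:rigid}
\Ext^1(U_i,M_l)=0\qquad\text{for all }i,l.
\end{equation}

For pure $X,Y$, let $\Hom_t(X,Y)$ be the space of $R$-linear maps commuting with all $t_i$. The quotient of the complex computing $\Ext(X,Y)$ by $C(X,Y)[-1]$ is the two-term complex $f\mapsto(t_if+ft_i)_i$. This gives an exact sequence
$$0\to L^{-1}(X,Y)\to\Ext^0(X,Y)\to\Hom_t(X,Y)\to L^0(X,Y).$$
If $\Ext^1(Y,X)=0$, the last term vanishes by \eqref{eq:dual3}, and
\begin{equation}\label{eq:h}
\dim\Hom_t(X,Y)=\dim\Ext^0(X,Y)-\dim\Ext^2(Y,X).
\end{equation}
Extend these three dimensions bilinearly to the split Grothendieck group, and put $\delta=[M_1]-[M_2]=[U_1]-[U_2]$. By \eqref{eq:rigid}, equation \eqref{eq:h} holds for $(X,Y)=(M_l,U_i)$, hence for $(\delta,\delta)$. Its right hand side then vanishes by hypothesis, so $\dim\Hom_t(\delta,\delta)=0$.

The form $\dim\Hom$ is positive definite on the split Grothendieck group of finite dimensional $\K[t^{\pm1}]$-modules \cite{ByG}. Indeed, it equals $\sum_{\pi,k}\deg(\pi)\,n_{\pi,k}(X)\,n_{\pi,k}(Y)$, where $\pi$ runs over monic irreducible polynomials and $n_{\pi,k}$ counts the elementary divisors divisible by $\pi^k$, $k\geq1$. Applying this on each component, we find an invertible $f\in\Hom_t(U_1,U_2)$. Since $\Ext^1(U_2,U_1)=0$ by \eqref{eq:rigid}, $f$ lifts to $\Ext^0(U_1,U_2)$. So $U_1\simeq U_2$, and $M_1\simeq M_2$.

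(b) Suppose that $U_1\neq0$. Being pure, $U_1$ and $U_2$ have no common indecomposable summand even up to shift. So the homogeneous morphisms of all degrees between them lie in the graded radical of the finite dimensional algebra $\Ext^*(U_1\oplus U_2,U_1\oplus U_2)$, which is nilpotent. As in Lemma \ref{lem:socle}, we obtain a non-zero $\xi:U_i\to U_1[k]$ such that $\xi g=0$ for all $g\in\Ext^*(U_j,U_i)$. In total dimensions,
$$2\,\mathrm{rank}\,\xi_*=\dim\Ext^*(Y,U_i)+\dim\Ext^*(Y,U_1)-\dim\Ext^*(Y,\Cone\xi).$$
By Lemma \ref{lem:transfer}, \eqref{eq:dual3} and the hypothesis, the right hand side is the same for $Y=U_1$ and $Y=U_2$. The left hand side is positive for $Y=U_i$ and zero for $Y=U_j$. Hence $U_1=0$, and likewise $U_2=0$.
\end{proof}

\section{Perspectives}\label{sec:persp}

Three questions are left open. First, our theorems are proved in characteristic $2$ only. Other fields would require the facts quoted in Section \ref{sec:2copy} with signs, for words of arbitrary degree. Second, we do not know whether pure representations $\rho$ suffice in Theorem \ref{thm:B}(a). The proof of Theorem \ref{thm:C}(a) uses the monodromy of the link in an essential way. Third, the non-displaceable counterexample to Theorem \ref{thm:A} given below does not live in a jet space. We do not know whether there is one in some $\mathcal J^1(M)$.

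\section{Examples}\label{sec:ex}

The differentials of the first two links are read from their fronts as in \cite{Ng}.

\paragraph{Hopf link.}
The plat closure of the $4$-strand braid $\sigma_2^2$ has crossings $a,b$ and right cusps $c_1,c_2$. For suitable choices, $|a|=|b|=0$ and
$$\partial c_1=t_1+e_1+ab,\qquad\partial c_2=t_2+e_2+ba.$$
An augmentation $\e$ is determined by $(\alpha,\beta)=(\e(a),\e(b))$. Let $\e_1=(1,0)$ and $\e_2=(0,1)$. They are not homotopic: since $\partial a=0$, a homotopy can only rescale $\e(a)$. The bilinearised differentials are
\begin{align*}
d^{\e_1,\e}c_1&=\beta a+b,&d^{\e_1,\e}c_2&=\alpha b,\\
d^{\e_2,\e}c_1&=\beta a,&d^{\e_2,\e}c_2&=a+\alpha b.
\end{align*}
Both have rank $2$ if $\alpha\beta\neq0$ and rank $1$ otherwise, and the same holds for $d^{\e,\e_1}$ and $d^{\e,\e_2}$. So no augmentation distinguishes $\e_1$ from $\e_2$, and for $d=1$ the size $2d$ in Theorem \ref{thm:C}(a) is optimal.

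Now set $t_i=e_i$, so that $\alpha\beta=0$. Equation \eqref{eq:I} reads $2\dim I(\e_i,\e)=2+2-4$. Hence $\e_1$ and $\e_2$ are inert and satisfy (iv). By Theorem \ref{thm:alg} they are equivalent, although not homotopic.

The question of \cite[Section 2.4]{BC} concerns characteristic $0$, where this example can be checked directly. For a suitable spin structure and signs of the generators, $\partial c_1=ab$ and $\partial c_2=ba$ over $\mathbb Q$. The Yoneda module of $\e$ is obtained by expanding, as in \eqref{eq:mu}, the differential of the right DG module $\e\otimes_\A\Omega$, taken here over the free algebra. Isomorphic DG modules give isomorphic Yoneda modules. For $\e=(\lambda,0)$ with $\lambda\neq0$ we have $\partial\hat c_1=\hat ab+\lambda\hat b$ and $\partial\hat c_2=\hat ba$. In the basis
$$\hat a,\qquad\lambda\hat c_2-\hat c_1a+\hat ac_2,\qquad\hat c_1,\qquad\partial\hat c_1$$
the first two elements are cycles. So the module does not depend on $\lambda$, and by symmetry it is also that of $(0,\lambda)$. The automorphism exchanging the two components therefore sends every augmentation to a pseudo-isomorphic one, and it shows that $\e_1$ and $\e_2$ are equivalent. On the other hand, for any derivation $K$ of degree $1$, the map $\e_2\circ(K\partial+\partial K)=\e_2K\partial$ vanishes on all generators, hence identically. So $\e_2\circ e^{K\partial+\partial K}=\e_2\neq\e_1$, and the answer to the question is negative.

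\paragraph{A chain of three unknots.}
The plat closure of the $6$-strand braid $\sigma_2^2\sigma_4^2$ has
$$\partial c_1=ab,\qquad\partial c_2=ba+xy+baxy,\qquad\partial c_3=yx.$$
Choose the Maslov potential so that $|a|=|b|=0$ and $|x|=-|y|=3$. Let $\e_1$ send $a$ to $1$, let $\e_2$ send $b$ to $1$, and let both vanish on all other chords.

Let $\rho$ be a pure representation by $d\times d$ matrices. Put $\alpha=\rho(a)$ and $\beta=\rho(b)$, so that $\alpha\beta=\beta\alpha=0$. Words containing $x$ and $y$ do not contribute to the bilinearised differential. In terms of the row vectors $u=D(a)$ and $v=D(b)$, the differentials of $C(\rho,\e_1)$ and $C(\rho,\e_2)$ are
$$(u,v)\mapsto(u\beta+v,\ v\alpha)\qquad\text{and}\qquad(u,v)\mapsto(u\beta,\ u+v\alpha).$$
Since $v\alpha=(u\beta+v)\alpha$ and $u\beta=(u+v\alpha)\beta$, both have rank $d$. So $LCH^{\e_1,\rho}\simeq LCH^{\e_2,\rho}$ for all such $\rho$, and in particular for all augmentations.

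Now let $\rho$ be the elementary representation with $\rho(y)=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ which vanishes on the other chords. The values of $\mu^1(D)$ on $(c_1,c_2,c_3)$ are
$$\big(D(b),\ D(x)\rho(y),\ 0\big)\ \text{ for }\e_1,\qquad\big(0,\ D(a)+D(x)\rho(y),\ 0\big)\ \text{ for }\e_2.$$
The ranks are $3$ and $2$, so $\e_1$ and $\e_2$ are not equivalent. Thus both the rank and the grading of $\rho$ are needed in Theorem \ref{thm:A}.

\paragraph{Non-displaceable links.}
The knot $s\mapsto(q,p,z)=(2s,\frac12\cos s,\sin s)$ in $\mathcal J^1(\R/2\pi\Z)$ has a single Reeb chord $a$, with $|a|=0$ and $\partial a=0$. Its augmentations are pairwise non-homotopic, while all bilinearised differentials vanish. So Theorem \ref{thm:B}(a) fails without displaceability, even for knots.

For Theorem \ref{thm:A}, take two horizontal and two vertical circles in a flat torus. They cut it into four squares. Let $P$ be obtained by puncturing three of the squares and making the ends cylindrical. Call the corners of the last square $c,x,u,y$, in this order. Choose positive lengths for the four crossings, such that the length of $c$ minus the other three is the area of this square. The boundary of the square generates the kernel of the map from the first homology of the union of the circles to $H_1(P)$. So, after adding a closed form to the Liouville form, the circles lift to a Legendrian link with these chord lengths, for which $c$ is the only positive corner of the square. This square is the only rigid disk, so $\partial c=xuy$ and the other chords are closed. Choose the Maslov potential so that $|u|=0$ and $|x|=|y|=1$.

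The augmentations are given by $\e_\lambda(u)=\lambda\in\K$. Every $\e_\lambda$ vanishes on the first letter $x$, so the right Yoneda module of $\e_\lambda$ does not depend on $\lambda$. However $\mu^1=0$, and the only product on $L(\e_\lambda,\e_\lambda)$ is $\mu^2(x,y)=\lambda c$. Hence no cohomologically full and faithful functor sends one of $\e_0,\e_1$ to the other. They satisfy (ii) and (iii), but not (i). Moreover, the inclusion of the full subcategory $\{\e_0\}$ is a pseudo-equivalence with no pseudo-equivalence in the opposite direction. So the symmetry of pseudo-equivalence stated in \cite[Section 2.3]{BC} does not hold for arbitrary non-unital categories. Theorem \ref{thm:red} establishes it for the augmentation categories of horizontally displaceable Legendrians.

\end{document}
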